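# Model counting and first-order definability for logics with arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which forms of arithmetic can be added to two-variable logic without losing the ability to count models in time polynomial in the domain size. The answer is a dichotomy covering every Presburger-definable quantifier. Threshold and modulus tests on individual counts keep weighted model counting polynomial. Every other quantifier makes unweighted model counting $\#\mathsf P_1$-complete, already for a guarded sentence without equality. In particular, counting is as hard for the decidable logic $\mathsf{GP}^2$ as for full first-order logic. We also show that comparing counts yields new first-order properties. For every $k$, some graph neural network with truncated ReLU activations computes a first-order property that cannot be expressed with $k$ variables and counting quantifiers. This answers a question of Barceló et al. negatively for the bounded activations used in their paper.

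## 1 Introduction

The *model counting problem* for a sentence asks how many models it has over the domain $\{1,\dots,n\}$, with $n$ given in unary. It refines the spectrum, which records only whether this number is non-zero. Its weighted version is the core of exact inference in Markov logic and symmetric probabilistic databases. With three variables the problem can be complete for $\#\mathsf P_1$, the class of $\#\mathsf P$ functions with unary input [3]. With two variables it is solvable in polynomial time [26, 27]. This remains true for the logic $\mathsf C^2$, which adds the quantifiers $\exists^{\ge k}$ [19], and for its extension by modulo counting [22].

A parallel line of work lets two-variable formulas *compare* counts. The logic $\mathsf P^2$ allows linear inequalities between numbers of elements, and its guarded fragment $\mathsf{GP}^2$ allows them between numbers of neighbors. These logics describe graph neural networks (GNNs) with bounded activations [6], and their finite satisfiability problem is now well understood. It is undecidable for $\mathsf P^2$ [4]. Benedikt, Lu and Tan showed that it is $\mathsf{EXP}$-complete for $\mathsf{GP}^2$, and that the 1-type spectra of $\mathsf{GP}^2$, unlike those of $\mathsf C^2$, need not be semilinear [8]. Decidability survives the addition of global cardinality constraints [7]. We know of no earlier result on the complexity of model counting for $\mathsf{GP}^2$ or $\mathsf P^2$.

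Our main result settles this question for all Presburger-definable quantifiers at once (Theorem 3). Call a quantifier *periodic* if it only tests each of its arguments against constants and residues. Periodic quantifiers preserve polynomial-time counting. Any other single quantifier gives a guarded sentence whose model counting function is $\#\mathsf P_1$-complete. So, unless $\#\mathsf P_1\subseteq\mathsf{FP}$, the logic $\mathsf C^2$ with modulo counting is the largest tractable logic of this family. The same line separates semilinear from non-semilinear 1-type spectra (Corollary 12). The proof also shows that counting for $\mathsf C^2$ is hard when the thresholds are part of the input (Corollary 11). See Table 1.

Hardness proofs in this area usually axiomatize a grid or a linear order. A $\mathsf{GP}^2$ sentence cannot do so, because its models can be duplicated and their edges swapped. We instead attach signs to the models and arrange that all the unordered ones cancel, using the expansion of the Vandermonde determinant (Section 4). We then remove the signs and pass to an arbitrary non-periodic quantifier (Section 5).

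Our second result concerns the first-order properties that these logics can define. Barceló et al. [2] showed that GNNs with global readout and truncated ReLU activations compute every $\mathsf C^2$ classifier. They asked whether GNNs with readout compute any other first-order classifier. Such classifiers are now known for networks that pass unbounded numbers between vertices [11, 13]. Rational networks with truncated ReLU have only finitely many feature values [6], so these constructions do not apply to them. We show that they too go beyond $\mathsf C^2$, and indeed beyond every finite-variable counting logic (Section 6).

## 2 Preliminaries

**Basic notions.** Structures are finite, and vocabularies have only unary and binary symbols. We write $[n]=\{1,\dots,n\}$, and $\mathbf e_i$ for the $i$-th unit vector. The *1-type* of an element and the *2-type* of a pair of distinct elements record which atoms hold of them. The *1-type spectrum* of a sentence is the set of vectors that give, for some model, the number of elements of each 1-type.

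**Model counting.** We write $\mathsf{FOMC}(\varphi,n)$ for the number of models of $\varphi$ with domain $[n]$. In *weighted* model counting, each relation symbol has a fixed rational weight for its true ground atoms and another for its false ones. A model then counts as the product of the weights of all ground atoms.

A function $f:\mathbb N\to\mathbb N$ is in $\#\mathsf P_1$ if $f(n)$ is the number of accepting runs of a nondeterministic polynomial-time machine on input $1^n$. Hardness is with respect to polynomial-time Turing reductions, and $\#\mathsf P_1$-complete functions exist [25, 3]. If $\#\mathsf P_1\subseteq\mathsf{FP}$, then all unary $\mathsf{NP}$ languages are in $\mathsf P$, and hence $\mathsf{NE}=\mathsf E$ [9].

**Semilinear sets.** A subset of $\mathbb N^k$ is *semilinear* if it is definable in Presburger arithmetic. Every semilinear set is a finite disjoint union of sets $\mathbf b+\mathbb N\mathbf w_1+\dots+\mathbb N\mathbf w_l$ with linearly independent $\mathbf w_j\in\mathbb N^k$ [14]. Its generating function therefore becomes a polynomial after multiplication by finitely many factors $1-X^{\mathbf w}$ with $\mathbf w\ne\mathbf 0$. Here $X^{\mathbf w}=X_1^{w_1}\cdots X_k^{w_k}$.

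## 3 Logics and known bounds

**Definition 1 (Presburger quantifier).** A *Presburger quantifier* is a semilinear set $Q\subseteq\mathbb N^k$. For a set $\mathcal Q$ of these, $\mathsf{FO}^2(\mathcal Q)$ extends two-variable logic by the formulas
$$Q\big(\#_y[\varphi_1(x,y)],\dots,\#_y[\varphi_k(x,y)]\big),\qquad Q\in\mathcal Q,$$
and by the same formulas with $x$ and $y$ exchanged. The term $\#_y[\varphi]$ denotes the number of $y$ satisfying $\varphi$.

In the guarded fragment $\mathsf{GF}^2(\mathcal Q)$, every counted formula, and every quantified formula with two free variables, must be guarded by an atom $R(x,y)$ or $R(y,x)$. Ordinary quantification over formulas with one free variable is unrestricted.

Taking $\mathcal Q$ to be all linear inequalities gives $\mathsf P^2$ and $\mathsf{GP}^2$, as defined in [8].

**Definition 2 (Periodic quantifier).** $Q$ is *periodic* if there are $T,p\ge1$ such that, for every $i$ and every $\mathbf z\in\mathbb N^k$ with $z_i\ge T$, we have $\mathbf z\in Q$ if and only if $\mathbf z+p\mathbf e_i\in Q$.

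Thus the periodic quantifiers are the Boolean combinations of conditions $z_i\ge a$ and $z_i\equiv a\pmod p$. The quantifiers $z_1=z_2$, $z_1>z_2$ and $3z_1\ge 2z_2+z_3$ are not periodic.

**Theorem 3 (Dichotomy).** *Let $\mathcal Q$ be a set of Presburger quantifiers.*

1. *If every member of $\mathcal Q$ is periodic, then weighted model counting is in polynomial time for each sentence of $\mathsf{FO}^2(\mathcal Q)$. This remains true under any polynomial-time constraint on the numbers of elements of each 1-type.*
2. *If $Q\in\mathcal Q$ is not periodic, then there is an equality-free sentence $\varphi$ of $\mathsf{GF}^2(Q)$ such that $\mathsf{FOMC}(\varphi,\cdot)$ is $\#\mathsf P_1$-complete.*

| Logic | Finite satisfiability | 1-type spectra | Model counting |
|---|---|---|---|
| $\mathsf C^2$ | $\mathsf{NEXP}$-complete [20] | semilinear [8] | polynomial [19] |
| $\mathsf{FO}^2(\mathcal Q)$, all periodic | decidable [5] | semilinear [5] | polynomial [22] |
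| $\mathsf{GP}^2$ | $\mathsf{EXP}$-complete [8] | not always semilinear [8] | **$\#\mathsf P_1$-complete** |
| $\mathsf P^2$ | undecidable [4] | not always semilinear [8] | **$\#\mathsf P_1$-complete** |
| $\mathsf{GF}^2(Q)$, not periodic | decidable [8] | **not always semilinear** | **$\#\mathsf P_1$-complete** |

*Table 1. Bold entries are proved here. Completeness means that some fixed sentence has a complete counting function.*

Part 1 is essentially known [19, 22]. We include the short argument.

*Proof of Theorem 3(1).* Introduce a unary predicate, with both weights $1$, for each subformula that begins with a quantifier. Each structure has exactly one expansion in which these predicates have their intended meaning.

Whether they are correct at an element depends on its 1-type and on the following numbers: for each 2-type $\eta$ and 1-type $\pi$, the number of $\pi$-elements joined to it by $\eta$. Choose $T$ and $p$ that work for all quantifiers in the sentence. Then only the images of these numbers matter, in the finite monoid obtained from $\mathbb N$ by identifying $T$ with $T+p$.

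Insert the elements one at a time. The *state* of an element is its 1-type together with these images, computed among the elements inserted so far. For each histogram of states, maintain the total weight of the structures having that histogram.

To insert an element, choose its 1-type, and choose how many elements in each state are joined to it by each 2-type. These numbers determine the new histogram and the new weight factor. The number of ways to realize them is a product of multinomial coefficients. There are polynomially many histograms and choices. At the end, sum over the histograms in which all states are correct and the sentence and the constraint hold. ∎

## 4 Signed counting in $\mathsf{GP}^2$ simulates every $\#\mathsf P_1$ computation

A quantifier-free formula $\alpha(x,y)$ is *linked* if it is false whenever all atoms $R(x,y)$ and $R(y,x)$ are false. Linked formulas may be used as guards. To see this, add a symbol $G$ with guarded axioms saying that $G$ is the symmetric closure of the union of the other binary relations. This does not change the number of models, and it makes each linked $\alpha$ equivalent to $G(x,y)\wedge\alpha$.

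**Definition 4 (Degree system).** A *degree system* is a conjunction of equality-free sentences of the forms

- $\forall x\,\gamma(x)$,
- $\forall x\forall y\,(\alpha(x,y)\to\beta(x,y))$,
- $\forall x\ \#_y[\alpha(x,y)]=\#_y[\alpha'(x,y)]$, called an *equation*,

where $\gamma,\beta$ are quantifier-free and $\alpha,\alpha'$ are linked. It has a distinguished binary symbol $Z$. Given $N$ and prescribed sizes for some unary predicates, its *signed count* is the sum of $(-1)^{|Z|}$ over its models on $[N]$ that have these sizes.

This section proves the following.

**Proposition 5.** *For every $f\in\#\mathsf P_1$ there is a degree system with the following property. From $1^n$, with $n\ge 1$, one can compute in polynomial time a number $N$ in unary and sizes of unary predicates for which the signed count is $N!\,f(n)$.*

**A linear order by cancellation.** Let $\psi_{\rm ord}$ be the degree system over $\prec,T,T',Z$ that says:

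- $\prec$, $T$ and $T'$ are asymmetric and have the same underlying undirected graph;
- $Z$ is irreflexive, and if $x\prec y$ or $y\prec x$, then $Z(x,y)\leftrightarrow T(x,y)\wedge\neg T'(x,y)$;
- every element has the same out-degree in $\prec$, $T$ and $T'$.

**Lemma 6.** *Fix a binary relation $\prec$ on $[N]$. The sum of $(-1)^{|Z|}$ over its expansions to models of $\psi_{\rm ord}$ is $1$ if $\prec$ is a strict linear order, and $0$ otherwise.*

*Proof.* If $\prec$ is not asymmetric, there are no expansions. If two distinct elements $u,v$ are incomparable, then toggling the pair $(u,v)$ in $Z$ is a sign-reversing involution on the expansions, and the sum is $0$.

It remains to consider a tournament $\prec$. Let $\mathbf d$ be its vector of out-degrees. An expansion is now just a pair of tournaments $T,T'$ with out-degree vector $\mathbf d$, and $|Z|$ is the number of unordered pairs on which they disagree.

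Let $\varepsilon(T)$ be $-1$ raised to the number of arcs $(u,v)$ of $T$ with $u>v$. Then $(-1)^{|Z|}=\varepsilon(T)\varepsilon(T')$. Choosing one term from each factor of a product gives
$$\prod_{1\le u<v\le N}(X_u-X_v)=\sum_{T}\varepsilon(T)\prod_u X_u^{\mathrm{outdeg}_T(u)},$$
where $T$ ranges over all tournaments on $[N]$. Our sum is therefore the square of the coefficient of $X^{\mathbf d}$ in this polynomial.

The polynomial is, up to sign, the Vandermonde determinant. The coefficient is thus $\pm1$ if $\mathbf d$ is a permutation of $(0,\dots,N-1)$, and $0$ otherwise. A tournament has such out-degrees exactly when it is transitive. ∎

**Shifts.** Once there is an order, degree equations can define addition of a parameter.

**Lemma 7.** *Let $\prec$ be the usual order on $\{0,\dots,N-1\}$, and let $s<N$. Let $\mathit{Lo}_s$ consist of the first $s$ elements and $\mathit{Hi}_s$ of the last $s$. Then $\{(i,j):j>i+s\}$ is the only relation $B_s$ satisfying, for all $x$,*
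$$\#_y[B_s(x,y)]=\#_y[x\prec y\wedge\neg \mathit{Hi}_s(y)],\qquad \#_y[B_s(y,x)]=\#_y[y\prec x\wedge\neg \mathit{Lo}_s(y)].$$

*Proof.* The right-hand sides are $\max(0,N-1-s-x)$ and $\max(0,x-s)$, so the given relation is a solution.

For any relation $B$, the sum $\sum_{(i,j)\in B}(j-i-s-\tfrac12)$ is determined by the in-degrees and out-degrees of $B$. No summand is zero, and the given relation consists of exactly the pairs with a positive summand. It is thus the unique maximizer of the sum, and no other relation has the same degrees. ∎

*Proof of Proposition 5.* Take a one-tape machine for $f$ that halts within $q(n)$ steps, for a polynomial $q$. Its input occupies cells $1,\dots,n$. Its head starts on cell $1$ and never moves to the left of that cell. Give the accepting state a single transition on each symbol, which changes nothing, and give rejecting states no transitions.

Put $W=q(n)+n+3$ and $N=W^2$. Then $f(n)$ is the number of runs of exactly $W$ steps, and all runs stay within cells $1,\dots,W-2$.

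We use the standard encoding of runs by tiles (bottom, left, right, top). Let $\sharp$ be a new border symbol. The tiles are:

- $(a,\bot,\bot,a)$, for each tape symbol $a$ and for $a=\sharp$;
- for each transition from $(q,a)$ that writes $a'$ and enters $q'$, one of
$$((q,a),\bot,\bot,(q',a')),\qquad ((q,a),\bot,(q',\rightarrow),a'),\qquad ((q,a),(q',\leftarrow),\bot,a'),$$
according as the head stays, moves right or moves left;
- $(a,(q,\rightarrow),\bot,(q,a))$ and $(a,\bot,(q,\leftarrow),(q,a))$, for each state $q$ and tape symbol $a$.

A *tiling* assigns tiles to the positions $0,\dots,N-1$. The right side of position $i$ must match the left side of $i+1$, and the top of $i$ must match the bottom of $i+W$, whenever these positions exist. The bottoms of positions $0,\dots,W-1$ must spell the initial configuration, with $\sharp$ in cells $0$ and $W-1$.

Each row of $W$ positions then begins and ends with the $\sharp$ tile, so no head signal passes between rows. By induction, each row contains exactly one transition tile, and this tile determines the rest of the row. Hence there are exactly $f(n)$ tilings.

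The degree system consists of $\psi_{\rm ord}$ and the following axioms. Subscripts record prescribed sizes, so the sentence itself does not depend on $n$.

- The predicates $\mathit{Lo}_s$, for $s=1,2,n+1,W-1,W$, are closed downwards under $\prec$. The predicates $\mathit{Hi}_s$, for $s=1,W-1,W$, are closed upwards.
- The relations $B_s$, for $s=1,W-1,W$, satisfy the equations of Lemma 7.
- Each element satisfies exactly one of a set of predicates naming the tiles.
- Tiles match horizontally on the pairs with $x\prec y\wedge\neg B_1(x,y)$. They match vertically on the pairs with $B_{W-1}(x,y)\wedge\neg B_W(x,y)$.
- The bottoms of the tiles in $\mathit{Lo}_W$ spell the initial configuration. This is a quantifier-free condition in the predicates $\mathit{Lo}_s$.

The symbols $T,T',Z$ occur only in $\psi_{\rm ord}$. By Lemma 6, the signed count equals the number of models of the other axioms in which $\prec$ is a linear order.

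For each of the $N!$ orders, the predicates $\mathit{Lo}_s$ and $\mathit{Hi}_s$ are determined by their sizes, and the $B_s$ are determined by Lemma 7. The two matching axioms then apply exactly to the pairs $(i,i+1)$ and $(i,i+W)$. The remaining choices are therefore the $f(n)$ tilings. ∎

## 5 Model counting is $\#\mathsf P_1$-complete for every non-periodic quantifier

Proposition 5 uses three things that Theorem 3(2) does not allow: equality of counts, signs, and prescribed sizes. We remove them in turn.

**Every non-periodic quantifier defines a line.**

**Lemma 8.** *Let $Q\subseteq\mathbb N^k$ be semilinear and not periodic. There are $r\ge2$, a vector $\mathbf u\in\mathbb N^r$ with positive entries, and a formula $\Lambda(v_1,\dots,v_r)$ that defines $\{t\mathbf u:t\in\mathbb N\}$. The formula is a Boolean combination of atoms $Q(t_1,\dots,t_k)$, in which each $t_i$ has the form $c$ or $v_j+c$ with $c\in\mathbb N$.*

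*Proof.* Let $F=\sum_{\mathbf z\in Q}X^{\mathbf z}$. Choose non-zero $\mathbf w_1,\dots,\mathbf w_m\in\mathbb N^k$, with $m$ minimal, such that
$$P=F\cdot\prod_{j=1}^m(1-X^{\mathbf w_j})$$
is a polynomial. Write $1_Q$ for the indicator function of $Q$ on $\mathbb Z^k$.

**Some $\mathbf w_j$ has at least two non-zero entries.** Suppose not, and let $p$ be a common multiple of all the non-zero entries. For each $i$, the series $(1-X_i^p)^mF$ then has bounded degree in $X_i$. So there is $T$ such that, whenever $z_i\ge T$, the sequence $t\mapsto 1_Q(\mathbf z+tp\,\mathbf e_i)$ has vanishing $m$-th differences. This sequence is a bounded polynomial in $t$, and hence is constant. Then $Q$ is periodic, a contradiction.

After renumbering, we may assume that the non-zero entries of $\mathbf w=\mathbf w_1$ are its first $r\ge2$ entries.

**Isolating the direction $\mathbf w$.** Let $g:\mathbb Z^k\to\mathbb Z$ be the coefficient function of the series
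$$F\cdot\prod_{j\ge2}(1-X^{\mathbf w_j})=\frac{P}{1-X^{\mathbf w}}.$$
By the left-hand side, $g(\mathbf z)$ is a fixed integer linear combination of values $1_Q(\mathbf z-\mathbf s)$, for finitely many shifts $\mathbf s\in\mathbb N^k$. By the right-hand side, $g(\mathbf z)=\sum_{t\ge0}P_{\mathbf z-t\mathbf w}$, where $P_{\mathbf z}$ denotes a coefficient of $P$. By minimality of $m$, the support of $g$ is infinite.

Put $h(\mathbf z)=\sum_{t\in\mathbb Z}P_{\mathbf z-t\mathbf w}$. Then $g(\mathbf z)=h(\mathbf z)$ whenever $z_1>\deg P$. All but finitely many points of the support of $g$ satisfy this inequality, so $h\neq0$.

The support $S$ of $h$ has the form $C+\mathbb Z\mathbf w$ for a finite non-empty set $C$. Translating $C$ along $\mathbf w$, we may assume that the first $r$ entries of each $\mathbf c\in C$ exceed $\deg P$ and all entries of the shifts $\mathbf s$.

**Isolating one line.** Identify $\mathbb Z^r$ with $\mathbb Z^r\times\{\mathbf 0\}\subseteq\mathbb Z^k$, and let
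$$\Gamma=\{\mathbf v\in\mathbb Z^r: C+\mathbf v\subseteq S\}=\{\mathbf v\in\mathbb Z^r:S+\mathbf v\subseteq S\}.$$
This set is closed under addition and contains $\mathbb Z\mathbf w$. Its image in $\mathbb Z^r/\mathbb Z\mathbf w$ is finite, because $\mathbf c+\Gamma\subseteq S$ for $\mathbf c\in C$. A finite submonoid of a group is a subgroup. So $\Gamma$ is a subgroup of $\mathbb Z^r$ in which $\mathbb Z\mathbf w$ has finite index. Hence $\Gamma=\mathbb Z\mathbf u$ for a positive rational multiple $\mathbf u$ of $\mathbf w$.

For $\mathbf v\in\mathbb N^r$, we have $\mathbf v\in\Gamma$ if and only if $g(\mathbf c+\mathbf v)\ne0$ for all $\mathbf c\in C$. This is a Boolean combination of the conditions $\mathbf c+\mathbf v-\mathbf s\in Q$. In each such condition, the first $r$ arguments have the form $v_j+c$ with $c\ge 0$, and the others are integer constants. Replacing the conditions that have a negative constant by *false* gives $\Lambda$. ∎

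The formula $\Lambda$ gives an equality test. For $a,b\in\mathbb N$, consider the condition
$$0\le c<u_1,\qquad \Lambda(a+c,\bar v)\ \wedge\ \Lambda(b+c,\bar v)\ \wedge\ \Lambda(a+c,\bar v'), \tag{$*$}$$
in the unknowns $c$, $\bar v=(v_2,\dots,v_r)$ and $\bar v'=(v_2',\dots,v_r')$. If $a\ne b$, it has no solution, since $u_2>0$. If $a=b$, it has exactly one solution. That solution satisfies $\bar v'=\bar v$, and its entries are $O(a+1)$. The redundant copy $\bar v'$ will cancel an unwanted sign.

**Removing signs.** A number $v$ will be represented by a choice of $v$ neighbors from a pool of $M$ elements. This contributes a factor $\binom Mv$, a polynomial in $M$ whose value at $M=-1$ is $(-1)^v$.

**Lemma 9.** *Let $Q$ be a non-periodic Presburger quantifier and $\psi$ a degree system. There is an equality-free sentence $\chi$ of $\mathsf{GF}^2(Q)$ with the following property. The signed counts of $\psi$ can be computed in time polynomial in $N$, given an oracle that counts the models of $\chi$ with prescribed domain size and prescribed sizes of unary predicates.*

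*Proof.* Let $e$ be larger than $u_1$ plus the largest constant in $\Lambda$. The sentence $\chi$ partitions the domain into sets $A$, $\mathit{Pool}$ and $K_1,\dots,K_e$. We prescribe $|A|=N$, $|\mathit{Pool}|=M$ and $|K_i|=1$, along with the sizes prescribed for $\psi$. All relations of $\psi$ are confined to $A$, and all its axioms other than the equations are asserted on $A$.

To supply constants, we add a relation $D\subseteq A\times\bigcup_iK_i$, and require each $x\in A$ to have a $D$-successor in each $K_i$. This determines $D$. Let $d\le e$, and let $\beta$ be a linked formula that holds only for $y\in A\cup\mathit{Pool}$. For $x\in A$, the term $\#_y[\beta]+d$ can then be written as
$$\#_y\big[\beta\vee\big(D(x,y)\wedge(K_1(y)\vee\dots\vee K_d(y))\big)\big].$$
Taking $\beta$ to be *false* gives the constant $d$.

Next we add a relation $S\subseteq A\times\mathit{Pool}$, and append $\#_y[Z(x,y)]=\#_y[S(x,y)]$ to the list of equations.

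For each equation $\#_y[\alpha]=\#_y[\alpha']$ in the list, we add unary predicates $C_0,\dots,C_{u_1-1}$ that partition $A$, and relations $Y_j,Y_j'\subseteq A\times\mathit{Pool}$ for $2\le j\le r$. In place of the equation, we assert that every $x\in C_c$ satisfies $(*)$ with
$$a=\#_y[\alpha],\qquad b=\#_y[\alpha'],\qquad v_j=\#_y[Y_j(x,y)],\qquad v'_j=\#_y[Y'_j(x,y)].$$
All counted formulas are linked, so $\chi$ can be written in $\mathsf{GF}^2(Q)$.

Fix the partition of the domain and a structure $\mathfrak A$ on $A$ in the vocabulary of $\psi$. If $\mathfrak A\not\models\psi$, then it has no extension to a model of $\chi$. If $\mathfrak A\models\psi$, then the number of extensions is
$$\prod_{x\in A}\left(\binom{M}{\mathrm{outdeg}_Z(x)}\ \prod_{E}\prod_{j=2}^r\binom{M}{v_{E,j}(x)}^{2}\right).$$
Here $E$ ranges over the listed equations, and the numbers $v_{E,j}(x)=O(N)$ come from the unique solution of $(*)$. These numbers do not depend on $M$.

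Sum over all $\mathfrak A$ with the prescribed sizes. The result is $\Phi(M)$, for a polynomial $\Phi$ of degree $O(N^2)$, and this holds for every $M\geq0$. The oracle returns
$$\frac{(N+M+e)!}{N!\,M!}\,\Phi(M),$$
so we can interpolate $\Phi$. At $M=-1$ the squared factors equal $1$, and the other factors multiply to $(-1)^{|Z|}$. Thus $\Phi(-1)$ is the signed count of $\psi$. ∎

**Removing prescribed sizes.** Sizes are usually extracted by varying the weights [19]. We have neither weights nor the freedom to change the sentence, so we read the sizes from the low-order bits of counts over larger domains.

**Lemma 10.** *Let $\chi$ be an equality-free sentence of $\mathsf{GF}^2(\mathcal Q)$, and let $U_2,\dots,U_m$ be some of its unary predicates. For $\mathbf a=(a_2,\dots,a_m)$, let $c(j,\mathbf a)$ be the number of models of $\chi$ on $[j]$ with $|U_i|=a_i$ for all $i$.*

*There is an equality-free sentence $\varphi$ of $\mathsf{GF}^2(\mathcal Q)$ such that $c(j,\mathbf a)$ is computable in time polynomial in $j$ with an oracle for $\mathsf{FOMC}(\varphi,\cdot)$. The algorithm depends only on the vocabulary of $\chi$.*

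*Proof.* Add a unary predicate $U_1$, confine all relations of $\chi$ to it, and relativize $\chi$ to it. Let $c(0,\mathbf 0)\in\{0,1\}$ be the truth value of the result when $U_1$ is empty.

Put $p_1=2$, and let $p_2,\dots,p_m$ be distinct odd primes. For each $i\le m$, add $p_i-1$ pairwise disjoint binary relations $F$, each subject to $\forall x\forall y\,(F(x,y)\to U_i(x))$. Call the resulting sentence $\varphi$.

On a domain of size $n$, the relations added for $i$ can be interpreted in $p_i^{\,n|U_i|}$ ways. Hence
$$\mathsf{FOMC}(\varphi,n)=\sum_{j=0}^n 2^{jn}\binom nj\sum_{\mathbf a\in\{0,\dots,j\}^{m-1}}c(j,\mathbf a)\,\lambda_{\mathbf a}^{\,n},\qquad\text{where }\lambda_{\mathbf a}=\prod_{i\ge2}p_i^{a_i}.$$
The numbers $\lambda_{\mathbf a}$ are odd and pairwise distinct.

We compute the vectors $\mathbf c_j=(c(j,\mathbf a))_{\mathbf a}$ for $j=0,1,2,\dots$ in turn. Suppose that the earlier vectors are known. Subtract their terms from $\mathsf{FOMC}(\varphi,n)$ and divide by $2^{jn}$. This gives
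$$\binom nj\sum_{\mathbf a}c(j,\mathbf a)\,\lambda_{\mathbf a}^{\,n}\pmod{2^n}.$$

Let $J=(j+1)^{m-1}$, and do this for $n=n_0,\dots,n_0+J-1$, where $n_0\ge\max(j,J)$. We obtain $\Theta\mathbf c_j$ modulo $2^{n_0}$, for a known $J\times J$ integer matrix $\Theta$ with
$$\det\Theta=\pm\prod_n\binom nj\cdot\prod_{\mathbf a}\lambda_{\mathbf a}^{\,n_0}\cdot\prod_{\lambda_{\mathbf a}<\lambda_{\mathbf a'}}(\lambda_{\mathbf a'}-\lambda_{\mathbf a})\ \ne\ 0 .$$
The middle product is odd, and each $\lambda_{\mathbf a}$ is at most $2^{O(j)}$. So the exponent $\nu$ of $2$ in $\det\Theta$ is at most $Jj\log_2(2n_0)+O(J^2j)$.

Multiplying by the adjugate of $\Theta$ determines $\mathbf c_j$ modulo $2^{n_0-\nu}$. The entries of $\mathbf c_j$ lie between $0$ and $2^{O(j^2)}$, so a value of $n_0$ polynomial in $j$ determines them exactly. All numbers in the computation have polynomially many bits. ∎

*Proof of Theorem 3(2).* Let $f$ be $\#\mathsf P_1$-complete. Proposition 5, Lemma 9 and Lemma 10 together give a polynomial-time Turing reduction from $f$ to $\mathsf{FOMC}(\varphi,\cdot)$, for one equality-free sentence $\varphi$ of $\mathsf{GF}^2(Q)$. This function is in $\#\mathsf P_1$, since a structure can be guessed and checked in polynomial time. ∎

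**Consequences for $\mathsf C^2$ and for spectra.** The known algorithms for $\mathsf C^2$ run in polynomial time with an exponent that grows with the counting thresholds [24, 22]. The next corollary shows that no algorithm is polynomial in both the domain size and the thresholds, unless $\#\mathsf P_1\subseteq\mathsf{FP}$.

**Corollary 11.** *There is a guarded $\mathsf C^2$ sentence $\varphi_k$, fixed except for the number $k$ in its quantifiers $\exists^{=k}$, such that $(1^n,1^k)\mapsto\mathsf{FOMC}(\varphi_k,n)$ is $\#\mathsf P_1$-hard.*

*Proof.* Follow the proof of Lemma 9 with $k=N$, omitting $D$, the $K_i$ and the $C_c$. Replace each equation $\#_y[\alpha]=\#_y[\alpha']$ of $\psi$ by
$$\exists^{=k}y\,(\alpha\vee Y)\ \wedge\ \exists^{=k}y\,(\alpha'\vee Y)\ \wedge\ \exists^{=k}y\,(\alpha\vee Y'),$$
for fresh relations $Y,Y'\subseteq A\times\mathit{Pool}$. Replace the appended equation by $\exists^{=k}y\,(Z\vee S)$.

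A model of $\psi$ now has $\prod_x\binom{M}{N-\mathrm{outdeg}_Z(x)}$ extensions, multiplied by squares of binomial coefficients. Hence $\Phi(-1)$ is $(-1)^{N^2}$ times the signed count. Lemma 10 applies uniformly in $k$, because its algorithm depends only on the vocabulary. ∎

**Corollary 12.** *All sentences of $\mathsf{GF}^2(\mathcal Q)$ have semilinear 1-type spectra if and only if every member of $\mathcal Q$ is periodic. The same holds for $\mathsf{FO}^2(\mathcal Q)$.*

*Proof.* For periodic quantifiers, the 1-type spectra of $\mathsf{FO}^2(\mathcal Q)$ are semilinear by [5].

For the converse we use the example of [8, Section 6]. It has a unary predicate $U$ and a loop-free relation $E$ whose edges all start in $U$. Each element of $U$ has equally many successors inside and outside $U$, and each element outside $U$ has exactly one predecessor. If $a$ elements are in $U$ and $b$ are outside it, then the possible pairs are exactly those with $b\le a(a-1)$.

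Confine this example to $A$. Express its two counting conditions by $(*)$ as in Lemma 9, using a constant term for the second. Intersect the resulting 1-type spectrum with the conditions $|K_i|=1$, and project to $(|U|,|A\setminus U|)$. These operations preserve semilinearity, and they produce the non-semilinear set $\{(a,b):b\le a(a-1)\}$. ∎

## 6 Negative results about first-order properties of GNNs

In this section graphs are undirected and loop-free, with unary labels. A *truncated ReLU GNN* starts from the 0/1 vector of labels at each vertex, and applies finitely many layers of the form
$$h'(v)=\sigma\Big(\mathbf C\,h(v)+\mathbf A\sum_{u:\,E(v,u)}h(u)+\mathbf R\sum_{u}h(u)+\mathbf b\Big),\qquad \sigma(s)=\min(1,\max(0,s)).$$
The first sum is the *aggregation* and the second is the *readout*. A vertex is accepted if its first final coordinate is at least $1/2$. A network computes a graph property if it accepts all vertices of the graphs with the property, and no vertices of the other graphs.

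The modal fragment $\mathsf{MP}^2$ of $\mathsf P^2$ is built from labels using Boolean connectives and inequalities
$$\sum_t\kappa_t\cdot\#_y[E(x,y)\wedge\varphi_t(y)]+\sum_t\lambda_t\cdot\#_y[\varphi'_t(y)]\ \ge\ \delta$$
with integer coefficients. For integer $s$, the number $\sigma(s-\delta+1)$ is the truth value of $s\ge\delta$. So every $\mathsf{MP}^2$ formula is computed by a truncated ReLU GNN with integer weights and 0/1 features, one subformula per layer [2, 6]. We write $\mathsf C^k$ for first-order logic with $k$ variables and counting quantifiers.

**Theorem 13.**

1. *Some first-order graph property that is not definable in $\mathsf C^2$ is computed by a truncated ReLU GNN. No layer of this network uses both aggregation and readout, and its readouts are only compared with constants.*
2. *For every $k$, some first-order graph property that is not definable in $\mathsf C^k$ is computed by a truncated ReLU GNN.*

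*Proof of part 1.* Call a graph *well formed* if it satisfies these conditions:

- each vertex has exactly one of the labels *hub*, *red* and *blue*;
- there are exactly two hubs, and they are not adjacent;
- each red vertex has exactly two neighbors, a hub and a blue vertex;
- each blue vertex has exactly two neighbors, a hub and a red vertex.

An *arc* from a hub $a$ to a hub $b$ is a walk $a$, red, blue, $b$. We allow $a=b$. The property is: the graph is well formed, and there is an arc from one hub to the other but none in the reverse direction. It is clearly first-order.

Let $a\neq b$ be the hubs. The number of red neighbors of $a$ minus its number of blue neighbors equals the number of arcs from $a$ to $b$ minus the number from $b$ to $a$. Call a hub *positive* or *negative* according to the sign of this difference. A well-formed graph has the property if and only if some hub is positive and no arc leads from a negative hub to a positive one. This is expressible in $\mathsf{MP}^2$, with global counts compared only with constants.

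Now let $G_t$ be the well-formed graph with $t$ arcs of each of the kinds $(a,a)$, $(b,b)$ and $(a,b)$. Let $G_t'$ have in addition $t$ arcs of the kind $(b,a)$. Only $G_t$ has the property.

For a vertex of either graph, count its neighbors and its other non-neighbors with each label, and cap these numbers at $t$. The result depends only on the label of the vertex, and is the same in both graphs. By induction, a $\mathsf C^2$ formula with thresholds at most $t$ has the same truth value on any two tuples of the same atomic type, in either graph. As $t$ is arbitrary, no $\mathsf C^2$ formula defines the property. ∎

*Proof of part 2.* A partition of the vertices of a graph is *equitable* if vertices in the same cell have equally many neighbors in each cell. Almost every graph has no equitable partition other than the partition into singletons [1]. Almost every graph also has the *$k$-extension property*: every pattern of adjacency to at most $k$ given vertices is realized by some other vertex [10]. Let $H$ be a graph on $[m]$ with both properties.

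A *blow-up* of $H$ is a graph partitioned into non-empty sets $V_1,\dots,V_m$, which carry a label $U$, and non-empty unlabelled sets $P_1,\dots,P_m$. Its edges are all pairs between $V_i$ and $V_j$ for each edge $ij$ of $H$, and all pairs between $V_i$ and $P_i$ for each $i$. Our property is that of being a blow-up of $H$.

**The property is first-order.** Existentially quantify one vertex from each of the $2m$ sets. Then $V_i$ consists of the labelled neighbors of the vertex from $P_i$, and $P_i$ consists of the unlabelled neighbors of the vertex from $V_i$. A first-order formula can say that these sets form a partition with the required edges.

**The property is definable in $\mathsf{MP}^2$.** We claim that there is a finite list of tuples $(\theta_1,\dots,\theta_m)$ of $\mathsf{MP}^2$ formulas such that, in every blow-up of $H$, one of the tuples defines $V_1,\dots,V_m$.

Fix a blow-up. We maintain a partition of $[m]$ and, for each cell $C$, a formula $\theta_C$ defining $V_C=\bigcup_{i\in C}V_i$. We start with one cell and the formula $U(x)$. As long as some cell is not a singleton, one of two cases applies.

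- *In some cell $C$, the sizes $|V_i|$ are not all equal.* Then $C'=\{i\in C:|C|\,|V_i|>|V_C|\}$ is a non-empty proper subset of $C$. A vertex of $P_i$ has degree $|V_i|$, so $V_{C'}$ is defined by
$$\theta_C(x)\wedge\exists y\,\big(E(x,y)\wedge\neg U(y)\wedge |C|\cdot\#_x[E(y,x)]>\#_x[\theta_C(x)]\big).$$

- *The sizes are constant on each cell.* The partition is not equitable in $H$. So there are cells $C,D$ and a number $d\le m$ such that the set $C'$ of those $i\in C$ with at least $d$ neighbors in $D$ is a non-empty proper subset of $C$. Each $V_j$ with $j\in D$ has size $|V_D|/|D|$, so $V_{C'}$ is defined by
$$\theta_C(x)\wedge |D|\cdot\#_y[E(x,y)\wedge\theta_D(y)]\ge d\cdot\#_y[\theta_D(y)].$$

In either case we split $C$ into $C'$ and $C\setminus C'$, defining the second part by $\theta_C\wedge\neg\theta_{C'}$. There are $m-1$ steps, and each step chooses among finitely many formulas, whatever the sizes of the sets. This proves the claim.

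For a tuple on the list, put $\pi_i(x)=\neg U(x)\wedge\exists y\,(E(x,y)\wedge\theta_i(y))$. An $\mathsf{MP}^2$ sentence can say that the $\theta_i$ and $\pi_i$ partition the graph into non-empty sets with the labels and edges of a blow-up of $H$. Indeed, "$x$ is adjacent to every vertex satisfying $\mu$" is expressed by $\#_y[E(x,y)\wedge\mu(y)]=\#_y[\mu(y)]$. The disjunction of these sentences, over all tuples on the list, defines the property.

**The property is not definable in $\mathsf C^k$.** Take a graph $H'$ with the $k$-extension property and more than $m$ vertices. Let $G$ and $G'$ be blow-ups of $H$ and $H'$ in which every set has $t+k$ elements. The unlabelled vertices of $G'$ have more than $m$ distinct neighborhoods, so $G'$ is not a blow-up of $H$.

The *index* of a vertex of $V_i\cup P_i$ is $i$. Call a tuple from $G$ and a tuple from $G'$ *similar* if they agree on equalities, on labels, on equalities between indices, and on adjacencies between indices in $H$ and $H'$. Similar tuples satisfy the same atoms.

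Consider extending similar tuples of length less than $k$ by one vertex. The extensions by vertices already in the tuples correspond one-to-one. Any other extension is described by a label, together with either an index already present or a pattern of adjacency for a new index. Each such description is realized by at least $t$ vertices in both graphs.

By induction, similar tuples satisfy the same $\mathsf C^k$ formulas with thresholds at most $t$. As $t$ is arbitrary, no $\mathsf C^k$ formula defines the property. ∎

## 7 Related work

Polynomial-time model counting for two variables is due to Van den Broeck, Meert and Darwiche [26, 27]. It was extended to a functionality axiom in [18], to $\mathsf C^2$ with cardinality constraints in [19], to one linear order in [23], and to modulo counting in [22]. The dynamic program in Section 3 is a variation on the last two. Hardness for three variables, and the use of $\#\mathsf P_1$ in this setting, come from [3]. The closest lower bound is that of Kuang et al. [16], who prove that weighted counting is $\#\mathsf P_1$-hard for two-variable logic with two linear orders. There the orders are built into the semantics, whereas in Theorem 3 no relation has a special interpretation. Lemma 6 could also be combined with their theorem to obtain a weighted form of our result for $\mathsf{GP}^2$.

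Several ingredients of our proof have earlier sources. Cancelling unwanted models by a weight of $-1$ is the idea behind the Skolemization procedure of [27]. The expansion of the Vandermonde determinant over tournaments is Gessel's [12]. Lemma 7 is an instance of the classical fact that a Ferrers matrix is determined by its row and column sums [21]. Interpolation is standard in counting complexity [25], and was applied to cardinality constraints in [19]. The use of difference operators in Lemma 8 resembles the treatment of periodic configurations by Kari and Szabados [15].

On the GNN side, Hauke and Wałęga [13] answered the question of [2] for networks with specially designed aggregation and readout functions. Funk and Kojelis [11] obtained the same conclusion for sums and ordinary ReLU. Both recognize linear orders by means of features that grow with the graph. Funk and Kojelis also prove that first-order classifiers stay within $\mathsf C^2$ if aggregation is insensitive to large multiplicities, even when readout is unrestricted. Theorem 13(1) shows that bounding the readout instead does not suffice. Its network is non-mixing, so it belongs to the class whose satisfiability problem is shown decidable in [7]. See [17] for a survey.

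## 8 Conclusion

Among Presburger-definable quantifiers, periodicity is the exact condition for semilinear 1-type spectra. Unless $\#\mathsf P_1\subseteq\mathsf{FP}$, it is also the exact condition for polynomial-time model counting. The ability to compare counts also produces first-order properties outside every finite-variable counting logic, even when vertices exchange only finitely many different messages.

Our hard sentences use several binary relations, and we do not know whether a single undirected edge relation suffices. The dichotomy classifies quantifiers rather than individual sentences. It does not determine, for example, the complexity of counting the digraphs in which each vertex has equal in-degree and out-degree. Finally, Theorem 13 rules out every $\mathsf C^k$ as a description of the first-order part of $\mathsf{MP}^2$, but we have no exact description to offer in its place.
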